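\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\title{Regular Bohr-Sommerfeld rules for non-self-adjoint
  Berezin--Toeplitz operators by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Deleporte and Le Floch have determined, with exponential accuracy, the
  eigenvalues and generalised eigenfunctions near a regular energy of an
  analytic Berezin--Toeplitz operator on a compact Riemann surface, when the
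  symbol is a small but fixed complex perturbation of a real one. We give a
  short proof of their theorem.

  Near the energy curves, an integration by parts splits the operator into an
  elliptic factor and a holomorphic differential operator of order one, whose
  monodromy gives the quantization condition. Beyond classical complex
  analysis, the only input is H\"ormander's $\overline{\partial}$ estimate. No
  Fourier Integral Operator, normal form, stationary phase lemma or Bergman
  kernel expansion is needed.
\end{abstract}

\section{Introduction}

The Bohr-Sommerfeld rules predict the energy levels of a quantum system with
one degree of freedom from its closed classical orbits: an energy is allowed
when a WKB solution, followed once around an orbit, returns to its initial
value. A proof must construct these solutions, and it must also show that they
account for every eigenvalue, with the right multiplicity. Without
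self-adjointness the second task is delicate, because an approximate
eigenvector need not indicate a nearby eigenvalue.

Both tasks are easy for a differential operator of order one, which can be
solved by a quadrature. We show that an analytic Berezin--Toeplitz operator in
complex dimension $1$ reduces directly to this case.

\subsection{Holomorphic sections and Toeplitz operators}

Let $(M,J,\omega)$ be a compact real-analytic K\"ahler manifold of complex
dimension $1$, with a prequantum line bundle $(L,h)$. Given a holomorphic
coordinate $x=x_1+ix_2$ and a holomorphic frame $s$ of $L$, write
$|s|_h^2=e^{-\phi}$. The prequantum condition reads
\[
  \omega=i\partial\overline{\partial}\phi=\rho\,\dd x_1\wedge\dd x_2,
  \qquad \rho=2\partial_x\partial_{\bar x}\phi>0,
\]
and $\phi$ is real-analytic because $\rho$ is. We identify a section $u$ of
$L^{\otimes k}$ with its coefficient in the frame $s^{\otimes k}$, so that
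locally
\[
  |u|_h=|u|e^{-k\phi/2},\qquad
  \langle u,v\rangle=\int u\bar v\,e^{-k\phi}\rho\,\dd x_1\dd x_2 .
\]
Let $\Pi_k$ be the orthogonal projector from $L^2(M,L^{\otimes k})$ onto the
finite-dimensional space $H^0(M,L^{\otimes k})$ of holomorphic sections. The
Berezin--Toeplitz operator with symbol $f:M\to\C$ is the endomorphism
$T_k(f):u\mapsto\Pi_k(fu)$ of that space. The semiclassical limit is
$k\to+\infty$.

\subsection{Non-self-adjoint Bohr-Sommerfeld rules}

For real, smooth symbols, the Bohr-Sommerfeld rules for $T_k(f)$ are due to
Charles \cite{Ch03}; a recent account, centred on the holonomy of microlocal
solutions, is \cite{VN26}. Complex symbols admit quasimodes far from the
spectrum \cite{BU03}, and analyticity becomes the natural hypothesis. For
pseudodifferential operators, results were obtained by Melin and Sj\"ostrand
\cite{MS03} with two degrees of freedom and by Rouby \cite{Ro17} with one.
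Duraffour \cite{Du25} reached exponential accuracy in the self-adjoint case,
for a connected energy curve. For non-self-adjoint Berezin--Toeplitz operators,
elliptic critical values were treated by R\'eguer \cite{Re26}, and regular
values by Deleporte and Le Floch \cite[Theorem 1]{DLF}. The latter result is
the one we reprove.

\begin{theorem}[Deleporte--Le Floch]\label{thr:main}
  Let $p:\C\times M\to\C$ be real-analytic and holomorphic in its first
  variable, and write $p_z=p(z,\cdot)$. Assume that $p_0$ is real, that
  $\lambda_0\in\R$ is a regular value of $p_0$, and that $\{p_0=\lambda_0\}$
  has connected components $\mathcal{C}_1,\dots,\mathcal{C}_N$, with $N\geq1$.

  Then one can find $c>0$, discs $\mathcal{Z}$ and $\mathcal{E}$ centred at $0$
  and $\lambda_0$, disjoint annular neighbourhoods $A_n$ of the curves
  $\mathcal{C}_n$, and classical analytic symbols $I_n(z,\lambda;k^{-1})$,
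  holomorphic near $\overline{\mathcal{Z}\times\mathcal{E}}$ and with
  $\partial_\lambda I_n\neq0$, such that the following holds for large $k$,
  uniformly in $z\in\mathcal{Z}$.
  \begin{enumerate}
  \item Let $\Lambda$ be the union, counted with multiplicity, of the sets
    \[
      \Lambda_n=\{\lambda:\ I_n(z,\lambda;k^{-1})\in2\pi k^{-1}\N\},
      \qquad 1\leq n\leq N.
    \]
    For some set $\mathcal{E}_{z,k}$ lying between $\mathcal{E}$ and its
    $e^{-ck}$-neighbourhood, there is a bijection between the multisets
    ${\rm sp}(T_k(p_z))\cap\mathcal{E}_{z,k}$ and
    $\Lambda\cap\mathcal{E}_{z,k}$ which moves each point by $O(e^{-ck})$.
    These eigenvalues have multiplicity at most $N$.
  \item Let $U_n$ be any open neighbourhood of $\mathcal{C}_n$, for
    $1\leq n\leq N$. After reducing $c$, $\mathcal{Z}$ and $\mathcal{E}$, every
    normalised generalised eigenfunction $u$ with eigenvalue
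    $\lambda\in\mathcal{E}$ satisfies
    \[
      \|u\|_{L^2(M\setminus(U_1\cup\dots\cup U_N))}=O(e^{-ck}).
    \]
  \item For such $u$ and each $n$, there are a non-vanishing section $\Phi_n$
    of $L$ over $A_n$, with $\Phi_n^{\otimes k}$ holomorphic, and a holomorphic
    analytic symbol $a_n$ on $A_n$, such that
    \[
      \|u-\Phi_n^{\otimes k}a_n(\cdot;k^{-1})\|_{L^2(A_n)}=O(e^{-ck}).
    \]
    Moreover, either $I_n(z,\lambda;k^{-1})\in2\pi k^{-1}\Z+O(e^{-ck})$ or
    $\|u\|_{L^2(A_n)}=O(e^{-ck})$.
  \end{enumerate}
\end{theorem}

This wording makes three points of \cite{DLF} explicit. First, the multiplicity
of an eigenvalue is the rank of its spectral projector. This is the number
computed in \cite[Proposition 7.4]{DLF}, where it is called geometric
multiplicity; it bounds the dimension of the eigenspace. Second, an eigenvalue
and its partner may fall on opposite sides of $\partial\mathcal{E}$, and for
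this reason the same proposition only counts clusters contained in
$\mathcal{E}$. The set $\mathcal{E}_{z,k}$ also includes the clusters which
straddle the boundary. It equals $\mathcal{E}$ when
$\dist(\Lambda,\partial\mathcal{E})>e^{-ck}$. Third, the WKB description
concerns small neighbourhoods of $\mathcal{C}_n$: item 3 restricts to every
$U_n\subset A_n$, and $u$ is exponentially small outside the annuli. The
section $\Phi_n$ is holomorphic except for a jump by a $k$-th root of unity
across a cut, as already happens on the sphere (Section \ref{sec:sphere}).

\subsection{Reduction to order one}

The proof in \cite{DLF}, which is the only one we know of, starts from the
analytic expansion of the Bergman kernel. It builds a calculus of Fourier
Integral Operators with complex Lagrangians, constructs complex action-angle
coordinates, and removes lower-order terms by a deformation argument in spaces
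of analytic symbols. We replace all of this by the identity
\begin{equation}\label{eq:idea}
  \Pi_k\big((p_z-\lambda)w\big)
  =\Pi_k\big(q\,(k^{-1}\partial_x-\xi)w\big)+O(e^{-ck}\|w\|),
\end{equation}
valid for $w$ supported near $\mathcal{C}_n$. Here $\xi$ is holomorphic and
$\im q>0$. If $u$ is a quasimode, the sign of $\im q$ forces the holomorphic
section $(k^{-1}\partial_x-\xi)u$ to be small. Hence $u$ is close to a multiple
of $\exp(k\int\xi)$, and the quantization condition is that of
$I_n=i\oint\xi\,\dd x$.

The symbols $q$ and $\xi$ come from one explicit recursion, studied in Section
\ref{sec:local}. The same recursion gives exponential decay away from the
energy level. Section \ref{sec:semiglobal} proves \eqref{eq:idea} and describes
the quasimodes, and Section \ref{sec:global} counts the eigenvalues.

Several ingredients have antecedents. Trading a derivative for a multiplier
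under $\Pi_k$ is the mechanism of Tuynman's formula \cite{Tu87}, and
\eqref{eq:idea} is an analogue of Weierstrass preparation for microdifferential
operators \cite{SKK}. Our recursion is closest to Hedenmalm's algorithm for
planar orthogonal polynomials \cite{He21}, which also alternates restriction to
a curve and division. We estimate it by the usual method of nested domains
\cite{Sj82,Ch21}. Proposition \ref{prop:elliptic} follows the pattern of
\cite{BBS}, in which a local reproducing formula, obtained modulo total
derivatives, is made global by a $\overline{\partial}$ estimate. WKB states are
glued by such an estimate in \cite{Du25}. The final count uses contour
integrals of the resolvent, as in \cite[Section 7]{DLF}.

\section{Analytic symbols and holomorphic sections}

Throughout, $k$ is large, and $c,C$ are positive constants which may change
from line to line. We work under the hypotheses of Theorem \ref{thr:main} and
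write $T=T_k(p_z)$. A real-analytic function $f$ in a chart has a holomorphic
extension $f(x,y)$ near $\{y=\bar x\}$, with $f(x)=f(x,\bar x)$. We keep the
same letter for it; then $\partial_x$ and $\partial_y$ extend $\partial_x$ and
$\partial_{\bar x}$. We also write $\phi_x=\partial_x\phi$ and
$\partial_j=\partial/\partial x_j$.

\subsection{Analytic symbols}

A \emph{classical analytic symbol} \cite{BK67,Sj82} is a formal series
$\sum k^{-\ell}a_\ell$ whose coefficients are holomorphic on a common open set,
where $|a_\ell|\leq CR^\ell\ell!$. Its sum is
\[
  a(\cdot;k^{-1})=\sum_{\ell=0}^{m}k^{-\ell}a_\ell,\qquad
  m=\lfloor\theta k\rfloor,
\]
with $0<\theta\leq1/(4R)$ fixed. Any $\theta$ small enough for the finitely
many symbols below will do. One has
\begin{equation}\label{eq:terms}
  k^{-\ell}|a_\ell|\leq C4^{-\ell}\quad(\ell\leq m),\qquad
  a(\cdot;k^{-1})=a_0+O(k^{-1}).
\end{equation}
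We use the same letter for a symbol and its sum.

\begin{lem}\label{lem:exp}
  The formal exponential $a$ of an analytic symbol $\gamma$ is an analytic
  symbol, and $e^{\gamma(\cdot;k^{-1})}=a(\cdot;k^{-1})+O(2^{-m})$.
\end{lem}
\begin{proof}
  Let $|\gamma_\ell|\leq CR^\ell\ell!$. For any $m\geq1$, the function
  $t\mapsto\exp\sum_{\ell\leq m}\gamma_\ell t^\ell$ is bounded by $e^{2C}$ for
  $|t|\leq1/(2Rm)$. Its $\ell$-th Taylor coefficient is therefore at most
  $e^{2C}(2Rm)^\ell$ in modulus, and it equals $a_\ell$ when $\ell\leq m$.
  Taking $\ell=m$ gives the first claim. Summing over $\ell>m$ at $t=k^{-1}$,
  with $2Rm/k\leq\frac12$, gives the second.
\end{proof}

\subsection{Two standard estimates}

We use the H\"ormander--Kodaira estimate for a positive line bundle on a
compact manifold (\cite{Ho65}; see also \cite[Section 1.5]{MM07}): for $k$
large, every smooth section $w$ of $L^{\otimes k}$ satisfies
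\begin{equation}\label{eq:hormander}
  \|w-\Pi_kw\|\leq Ck^{-1/2}\|\overline{\partial}w\|.
\end{equation}
Next, in a compact part of a chart, $k\phi$ varies by $O(1)$ on discs of radius
$k^{-1}$. For $u$ holomorphic, Cauchy's inequalities thus give
\begin{equation}\label{eq:pointwise}
  |u(x)|_h+k^{-1}|\partial_xu(x)|_h\leq Ck\,\|u\|_{L^2(\{|x'-x|<k^{-1}\})}.
\end{equation}

\section{Local model}\label{sec:local}

\subsection{Division}

Let $X\subset\C$ be a point or the real axis, and let $r>0$, $B\geq1$. Let $Y$
be holomorphic on $\{\dist(x,X)<2r\}$, with $|Y'|\leq B$. For $0\leq t\leq1$
put
\[
  \Omega_t=\{(x,y)\in\C^2:\ \dist(x,X)<(2-t)r,\ |y-Y(x)|<(2-t)r\}.
\]

\begin{prop}\label{prop:division}
  Let $\phi$ and $F$ be holomorphic on $\Omega_0$ and let
  $\xi_0(x)=\phi_x(x,Y(x))$. Suppose that
  \[
    F=(y-Y)f,\qquad \phi_x-\xi_0=(y-Y)g,\qquad B^{-1}\leq|f|,|g|\leq B,
  \]
  with $f,g$ holomorphic, and let $b_0=f/g$. There are holomorphic functions
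  $\xi_\ell(x)$ and $b_\ell(x,y)$, $\ell\geq1$, bounded by $R^\ell\ell!$ on
  $\Omega_1$, such that $\xi=\sum_{\ell\leq m}k^{-\ell}\xi_\ell$ and
  $b=\sum_{\ell\leq m}k^{-\ell}b_\ell$ satisfy
  \begin{equation}\label{eq:division}
    F=(\phi_x-\xi)b-k^{-1}\partial_xb+O(2^{-m})\qquad\text{on }\Omega_1.
  \end{equation}
  The constant $R$ and the one in the remainder depend only on $r$ and $B$.
\end{prop}
\begin{proof}
  At order $k^0$ the equation holds by the choice of $b_0$. At order
  $k^{-\ell}$ it reads
  \[
    (y-Y)g\,b_\ell-\xi_\ell b_0=G_\ell,\qquad
    G_\ell:=\partial_xb_{\ell-1}+\sum_{j=1}^{\ell-1}\xi_jb_{\ell-j}.
  \]
  We solve it by restricting to $y=Y(x)$ and then dividing:
  \begin{equation}\label{eq:recursion}
    \xi_\ell(x)=-\frac{G_\ell}{b_0}(x,Y(x)),\qquad
    b_\ell=\frac{G_\ell+\xi_\ell b_0}{(y-Y)g}.
  \end{equation}

  Let $\|\cdot\|_t$ be the supremum norm on $\Omega_t$. The maximum principle
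  in $y$ shows that division costs no loss of domain:
  $\|\xi_\ell\|_t+\|b_\ell\|_t\leq C\|G_\ell\|_t$. Set
  \[
    M_0=\|b_0\|_0\leq B^2,\qquad
    M_\ell=\sup_{0<t\leq1}t^\ell\big(\|\xi_\ell\|_t+\|b_\ell\|_t\big)
    \quad(\ell\geq1).
  \]
  If $(x,y)\in\Omega_t$ and $|x'-x|\leq rt/(B\ell)$, then
  $(x',y)\in\Omega_{t(1-1/\ell)}$. By Cauchy's inequality,
  \begin{equation}\label{eq:cauchy}
    \|\partial_xb_{\ell-1}\|_t
    \leq\frac{B\ell}{rt}\|b_{\ell-1}\|_{t(1-1/\ell)}
    \leq\frac{eB}{r}\,\ell M_{\ell-1}t^{-\ell}.
  \end{equation}
  Consequently
  \[
    M_\ell\leq C\Big(\ell M_{\ell-1}+\sum_{j=1}^{\ell-1}M_jM_{\ell-j}\Big).
  \]
  Since $\sum_{j=1}^{\ell-1}j!(\ell-j)!\leq\ell!$, induction gives
  $M_\ell\leq Q^{2\ell-1}\ell!$ for $\ell\geq1$, with $Q=\max(1,2C,CB^2)$. Take
  $R=Q^2$. The remainder in \eqref{eq:division} is exactly
  \[
    k^{-m-1}\partial_xb_m+\sum_{j,\ell\leq m<j+\ell}k^{-j-\ell}\xi_jb_\ell,
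  \]
  which is $O(m^24^{-m})$ by \eqref{eq:terms} and \eqref{eq:cauchy}.
\end{proof}

By \eqref{eq:recursion}, the coefficients inherit from the data any holomorphic
dependence on parameters, and any invariance under
$(x,y)\mapsto(x+2\pi,y+2\pi)$. We will use \eqref{eq:division} on
$\{y=\bar x\}$, where it reads
\begin{equation}\label{eq:exact}
  Fe^{-k\phi}=-(k^{-1}\partial_x+\xi)\big(be^{-k\phi}\big)
  +O(2^{-m})\,e^{-k\phi}.
\end{equation}

\subsection{Decay away from the energy level}

We first apply Proposition \ref{prop:division} with $Y$ constant.

\begin{prop}\label{prop:elliptic}
  Let $K\subset M$ be compact and disjoint from $\{p_0=\lambda_0\}$. There are
  $c,C>0$ such that, for $(z,\lambda)$ near $(0,\lambda_0)$ and all
  $u\in H^0(M,L^{\otimes k})$,
  \[
    \sup_K|u|_h\leq Ck\|(T-\lambda)u\|+Ce^{-ck}\|u\|.
  \]
\end{prop}
\begin{proof}
  Cover $K$ by finitely many compact parts of charts, and let $x_0\in K$. Take
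  $X=\{x_0\}$, $Y=\bar x_0$ and $F=(y-\bar x_0)f$, where $f$ is the holomorphic
  extension of $\rho\,\overline{(p_z-\lambda)}$. For $r$ small and
  $(z,\lambda)$ near $(0,\lambda_0)$, the functions $f$ and $g$ are close to
  the non-zero numbers $\rho(x_0)(p_0(x_0)-\lambda_0)$ and $\rho(x_0)/2$. Thus
  Proposition \ref{prop:division} applies, with $r$ and $B$ independent of
  $(x_0,z,\lambda)$. For $|x-x_0|<r$, define a holomorphic section by
  \[
    v(x)=\exp\Big(\tfrac k2\phi(x_0)+k\int_{x_0}^x\xi\Big).
  \]
  As $\xi=\phi_x(\cdot,\bar x_0)+O(k^{-1})$, Taylor's formula gives
  \begin{align*}
    \log|v|_h^2&=k\big(2\re\phi(x,\bar x_0)-\phi(x)-\phi(x_0)\big)+O(1)\\
    &=-k\big(\tfrac12\rho(x_0)|x-x_0|^2+O(|x-x_0|^3)\big)+O(1).
  \end{align*}
  Hence $|v|_h\leq Ce^{-ck|x-x_0|^2}$, if $r$ was chosen small enough.

  Let $\chi$ be a cutoff supported in $\{|x-x_0|<r\}$ and equal to $1$ on
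  $\{|x-x_0|<r/2\}$, and put $G=\chi\,b(x,\bar x)\,v\bar u\,e^{-k\phi}$. We
  have $\partial_x\bar u=0$, $\partial_xv=k\xi v$, and $|u|_h\leq Ck\|u\|$ by
  \eqref{eq:pointwise}. So \eqref{eq:exact} gives, uniformly,
  \[
    \partial_xG=-k(\bar x-\bar x_0)\,\chi v\,\overline{(p_z-\lambda)u}\,
    e^{-k\phi}\rho+O(e^{-ck}\|u\|).
  \]
  By the Cauchy--Pompeiu formula,
  \[
    \pi G(x_0)=-\int\frac{\partial_xG}{\bar x-\bar x_0}\,\dd x_1\dd x_2
    =k\langle\chi v,(p_z-\lambda)u\rangle+O(e^{-ck}\|u\|).
  \]
  By \eqref{eq:hormander}, $\chi v-\Pi_k(\chi v)$ is exponentially small, so
  the last scalar product equals
  $\langle\chi v,(T-\lambda)u\rangle+O(e^{-ck}\|u\|)$. Finally
  $\|\chi v\|\leq C$ and
  $|G(x_0)|=|b(x_0,\bar x_0)|\,|u(x_0)|_h\geq C^{-1}|u(x_0)|_h$.
\end{proof}

\section{Semiglobal model}\label{sec:semiglobal}

We now apply Proposition \ref{prop:division} with the graph of $Y$ equal to the
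complex energy curve.

\subsection{Factorisation}

A regular real-analytic parametrisation of $\mathcal{C}_n$ by $\R/2\pi\Z$
extends to a holomorphic coordinate $x\in\C/2\pi\Z$ on a thin annulus, in which
$\mathcal{C}_n=\{x_2=0\}$. We take these annuli disjoint and often omit the
index $n$. Changing $x$ into $-x$ if necessary, we have $\partial_2p_0>0$ on
$\mathcal{C}_n$. On an annulus $L$ has a holomorphic frame $s$
\cite[\S30]{Fo81}. Replacing $s$ by $e^{ijx}s$ adds $2jx_2$ to $\phi$, so we
may assume that $\int_{\mathcal{C}_n}\partial_2\phi\,\dd x_1>0$. Functions on
the annulus are viewed as periodic functions on a strip.

On the real axis, $p_0=\lambda_0$ and
$\partial_yp_0=\frac i2\partial_2p_0\neq0$. The implicit function theorem
provides $Y$, holomorphic in $(x,z,\lambda)$ for $x$ near $\R$ and
$(z,\lambda)$ near $(0,\lambda_0)$, such that $Y(x)-x$ is periodic and
\begin{equation}\label{eq:Y}
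  p_z(x,Y(x))=\lambda,\qquad Y(x)=x+O(|z|+|\lambda-\lambda_0|).
\end{equation}
Take $X=\R$ and $F=\rho\,(p_z-\lambda)$. For $r$ and $\varepsilon_0$ small and
$|z|,|\lambda-\lambda_0|\leq\varepsilon_0$, the functions $f$ and $g$ are
uniformly close to the values at $x_1$ of $\frac i2\rho\,\partial_2p_0$ and
$\rho/2$. Proposition \ref{prop:division} yields periodic analytic symbols
$\xi$ and $b$, holomorphic in $(z,\lambda)$, with $b_0$ close to
$i\partial_2p_0$. In particular $\im b\geq C^{-1}$ on $\Omega_1$.

The size of the WKB states will be governed by the real function
\[
  \sigma(x)=\tfrac12\big(\phi(x)-\phi(0)\big)-\re\int_0^x\phi_x(t,t)\,\dd t .
\]
Since $2\partial_x\sigma=\phi_x(x,\bar x)-\phi_x(x,x)$, both $\sigma$ and
$\dd\sigma$ vanish on $\R$, and there $\partial_2^2\sigma=\Delta\sigma=\rho$.
Reducing $\varepsilon_0$ if needed, fix $\delta>0$ such that
\begin{equation}\label{eq:delta}
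  (x,\bar x)\in\Omega_1\quad\text{and}\quad\partial_2^2\sigma\geq C^{-1}
  \qquad\text{for }|x_2|\leq4\delta.
\end{equation}
Let $A_n$ be the annulus $\{|x_2|<\delta\}$ around $\mathcal{C}_n$, and let
$A(t)$ be the union of the $N$ annuli $\{|x_2|<t\}$. On $A(4\delta)$, set
\[
  D=k^{-1}\partial_x-\xi,\qquad q(x)=b(x,\bar x)/\rho(x).
\]
The operator $D$ preserves holomorphic sections, and
$C^{-1}\leq\im q\leq|q|\leq C$.

\begin{prop}\label{prop:factor}
  For every smooth section $w$ compactly supported in $A(4\delta)$,
  \[
    \big\|\Pi_k\big((p_z-\lambda)w\big)-\Pi_k(qDw)\big\|\leq C2^{-m}\|w\|.
  \]
\end{prop}
\begin{proof}
  Let $v\in H^0(M,L^{\otimes k})$. Multiply \eqref{eq:exact} by $w\bar v$ and
  integrate by parts. Since $\partial_x\bar v=0$, the result is
  $\langle(p_z-\lambda)w,v\rangle=\langle qDw,v\rangle+O(2^{-m}\|w\|\|v\|)$.
\end{proof}

On the strip which covers the $n$-th annulus, the equation $Dv=0$ has the
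holomorphic solution
\[
  v_{n,\lambda}(x)=\exp\Big(\tfrac k2\phi(0)+k\int_0^x\xi\Big).
\]
Its monodromy defines the analytic symbol $I_n$:
\begin{equation}\label{eq:action}
  v_{n,\lambda}(x+2\pi)=e^{-ikI_n}v_{n,\lambda}(x),\qquad
  I_n(z,\lambda;k^{-1})=i\int_0^{2\pi}\xi(x)\,\dd x .
\end{equation}
We abbreviate it to $I_n(\lambda)$, and define $\Lambda_n$ as in Theorem
\ref{thr:main}, within the disc $\{|\lambda-\lambda_0|<\varepsilon_0\}$.

\begin{lem}\label{lem:action}
  If $\varepsilon_0$ is small enough, then $\re I_n>0$,
  $\re\partial_\lambda I_n\geq C^{-1}$, and the points of $\Lambda_n$ are at
  least $(Ck)^{-1}$ apart. Moreover there is $C_1\geq2$ with the following
  property. For $\varepsilon$ small, $k\geq k_0(\varepsilon)$,
  $|z|\leq\varepsilon$ and $|\lambda-\lambda_0|\leq2\varepsilon$, some
  $\nu_n\in\Lambda_n$ satisfies
  \begin{equation}\label{eq:nu}
    |\nu_n-\lambda_0|\leq C_1\varepsilon,\qquad
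    |\lambda-\nu_n|\leq C\big|1-e^{-ikI_n(\lambda)}\big|.
  \end{equation}
\end{lem}
\begin{proof}
  At $(z,\lambda)=(0,\lambda_0)$ and for real $x$, one has
  $\xi_0=\frac12(\partial_1\phi-i\partial_2\phi)$ and, by \eqref{eq:Y},
  $\partial_\lambda\xi_0=\partial_y\phi_x/\partial_yp_0=-i\rho/\partial_2p_0$.
  The leading terms of $I_n$ and $\partial_\lambda I_n$ at this point are
  therefore
  \[
    \frac12\int_{\mathcal{C}_n}\partial_2\phi\,\dd x_1>0
    \qquad\text{and}\qquad
    \int_{\mathcal{C}_n}\frac{\rho}{\partial_2p_0}\,\dd x_1>0 .
  \]
  The first two claims follow by continuity. Integrating $\partial_\lambda I_n$
  along segments shows that $I_n$ is uniformly bi-Lipschitz on the disc
  $\{|\lambda-\lambda_0|<\varepsilon_0\}$. This gives the spacing, and shows
  that the image of $I_n$ contains a disc of fixed radius around
  $I_n(\lambda_0)$.

  Write $kI_n(\lambda)=2\pi j+\vartheta$ with $j\in\N$ and
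  $|\re\vartheta|\leq\pi$. Since $\im I_n(\lambda)=O(\varepsilon+k^{-1})$, we
  have $|\vartheta|/k=O(\varepsilon)$. So $2\pi j/k$ has a preimage $\nu_n$,
  and $|\lambda-\nu_n|\leq C|\vartheta|/k$. It remains to note that
  $|\vartheta|/k\leq\min(1,|\vartheta|)\leq C|1-e^{-i\vartheta}|$.
\end{proof}

\subsection{Quasimodes}

Fix $c_0>0$ such that $2^{-m}=O(e^{-c_0k})$, such that $\sigma\geq c_0$ for
$\delta\leq|x_2|\leq4\delta$, and such that Proposition \ref{prop:elliptic}
holds with $c=c_0$ for $K=M\setminus A(\delta)$. Fix also
$\chi\in C_c^\infty(A(3\delta))$ equal to $1$ on $A(2\delta)$.

Only now do we choose the size $\varepsilon$ of the perturbation. From here on
$|z|\leq\varepsilon$, and all energies lie within $C_1\varepsilon$ of
$\lambda_0$. We write
\[
  \alpha\lesssim\beta\qquad\text{if}\qquad
  \alpha\leq e^{C\varepsilon k}\beta\quad\text{for }k\geq k_0(\varepsilon),
\]
where $C$ does not depend on $\varepsilon$, on the parameters, or on the
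sections involved. This notation absorbs powers of $k$. Since $c_0$ does not
depend on $\varepsilon$, such losses are harmless for $\varepsilon$ small.

By \eqref{eq:Y}, $\xi(x)=\phi_x(x,x)+O(\varepsilon+k^{-1})$. Hence
\begin{equation}\label{eq:size}
  e^{-k\sigma}\lesssim|v_{n,\lambda}|_h\lesssim e^{-k\sigma}
  \qquad\text{for }0\leq x_1\leq2\pi,\ |x_2|\leq4\delta.
\end{equation}
Let $\psi_{n,\lambda}\in L^2(M,L^{\otimes k})$ be equal to $v_{n,\lambda}$ on
$A_n$, with $0\leq x_1<2\pi$, and to $0$ elsewhere. From \eqref{eq:size},
$0\leq\sigma\leq Cx_2^2$ and
$\partial_\lambda v_{n,\lambda}=O(k)v_{n,\lambda}$, we get
\begin{equation}\label{eq:psi}
  1\lesssim\|\psi_{n,\lambda}\|\lesssim1,\qquad
  \|\psi_{n,\lambda}-\psi_{n,\nu}\|\lesssim|\lambda-\nu|.
\end{equation}

Each Bohr-Sommerfeld solution provides a quasimode.

\begin{prop}\label{prop:existence}
  If $\nu\in\Lambda_n$, then
  $\|\psi_{n,\nu}-\Pi_k\psi_{n,\nu}\|+\|(T-\nu)\Pi_k\psi_{n,\nu}\|
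  \lesssim e^{-c_0k}$.
\end{prop}
\begin{proof}
  By \eqref{eq:action}, $v_{n,\nu}$ is periodic, so $w=\chi v_{n,\nu}$ is a
  smooth section supported in the $n$-th annulus. The sections
  $w-\psi_{n,\nu}$, $\overline{\partial}w$ and $Dw$ (with $D$ taken at energy
  $\nu$) vanish on $A_n$. By \eqref{eq:size}, their norms are
  $\lesssim e^{-c_0k}$. Apply \eqref{eq:hormander} and Proposition
  \ref{prop:factor} to $w$.
\end{proof}

The converse is the main step.

\begin{prop}\label{prop:uniqueness}
  Let $|\lambda-\lambda_0|\leq2\varepsilon$ and let $\nu_1,\dots,\nu_N$ satisfy
  \eqref{eq:nu}. Given $u\in H^0(M,L^{\otimes k})$, put
  $\mu=\|(T-\lambda)u\|+e^{-c_0k}\|u\|$. There are $\alpha_n\in\C$, with
  $|\alpha_n|\lesssim\|u\|$, such that
  \[
    \Big\|u-\sum_{n=1}^N\alpha_n\psi_{n,\nu_n}\Big\|
    +\sum_{n=1}^N|\alpha_n|\,|\lambda-\nu_n|\lesssim\mu .
  \]
\end{prop}
\begin{proof}
  We first show that $w=\chi Du$ is small. Proposition \ref{prop:elliptic}
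  gives $|u|_h\lesssim\mu$ outside $A(\delta)$. By \eqref{eq:pointwise},
  $|Du|_h\lesssim\mu$ on the support of $\dd\chi$. Since $Du$ is holomorphic,
  \eqref{eq:hormander} gives $\|w-\Pi_kw\|\lesssim\mu$. Next, Proposition
  \ref{prop:factor} applied to $\chi u$ reads
  \[
    \Pi_k(qw)=(T-\lambda)u
    -\Pi_k\Big(\big[(p_z-\lambda)(1-\chi)+k^{-1}q\,\partial_x\chi\big]u\Big)
    +O(2^{-m}\|u\|).
  \]
  The bracket vanishes on $A(\delta)$, so $\|\Pi_k(qw)\|\lesssim\mu$. Therefore
  \[
    C^{-1}\|w\|^2\leq\im\langle qw,w\rangle
    \leq\|\Pi_k(qw)\|\,\|w\|+\|qw\|\,\|w-\Pi_kw\|\lesssim\mu\|w\|.
  \]
  Thus $\|w\|\lesssim\mu$. By \eqref{eq:pointwise} again, $|Du|_h\lesssim\mu$
  on the closure of $A(\delta)$.

  We now integrate this differential equation near $\mathcal{C}_n$. Let
  $v=v_{n,\lambda}$ and $\alpha_n=u(0)/v(0)$. As $|v(0)|_h=1$, we have
  $|\alpha_n|=|u(0)|_h\lesssim\|u\|$. From $(u/v)'=kDu/v$ we obtain
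  \[
    |u(x)-\alpha_nv(x)|_h
    \leq k\int_0^x|Du(t)|_h\,\frac{|v(x)|_h}{|v(t)|_h}\,|\dd t|.
  \]
  Take the path which follows the real axis up to $x_1$ and then goes
  vertically to $x$. Along it $\sigma(t)\leq\sigma(x)$, by \eqref{eq:delta}. So
  \eqref{eq:size} yields
  \[
    |u(x)-\alpha_nv(x)|_h\lesssim\mu
    \qquad\text{for }0\leq x_1\leq2\pi,\ |x_2|\leq\delta.
  \]
  In particular $\|u-\sum\alpha_n\psi_{n,\lambda}\|\lesssim\mu$. At $x=2\pi$,
  since $u$ is periodic, the same inequality says that
  $|\alpha_n|\,|1-e^{-ikI_n(\lambda)}|\lesssim\mu$. Hence
  $|\alpha_n|\,|\lambda-\nu_n|\lesssim\mu$ by \eqref{eq:nu}, and \eqref{eq:psi}
  lets us replace $\psi_{n,\lambda}$ by $\psi_{n,\nu_n}$.
\end{proof}

\section{Global results}\label{sec:global}

Set $d=e^{-c_0k/2}$. We take $\varepsilon$ so small that, in each of the
finitely many estimates below, the factor $e^{C\varepsilon k}$ is at most
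$d^{-1/2}$. Let $\mathcal{Z}$ and $\mathcal{E}$ be the open discs of radius
$\varepsilon$ centred at $0$ and $\lambda_0$.

\begin{prop}\label{prop:resolvent}
  If $|\lambda-\lambda_0|\leq2\varepsilon$ and $\dist(\lambda,\Lambda)\geq d$,
  then $T-\lambda$ is invertible and $\|(T-\lambda)^{-1}\|\lesssim d^{-1}$.
\end{prop}
\begin{proof}
  Proposition \ref{prop:uniqueness} and \eqref{eq:psi} give
  \[
    \|u\|\lesssim\mu+\sum|\alpha_n|\lesssim d^{-1}\mu
    =d^{-1}\|(T-\lambda)u\|+d\|u\|.
  \]
  The last term is absorbed by the left-hand side, and the space is
  finite-dimensional.
\end{proof}

Call \emph{cluster} a connected component of
$\{\lambda:\dist(\lambda,\Lambda)<d\}$. A cluster contains at most $N$ points
of $\Lambda$, counted with multiplicity. Otherwise $N+1$ of their discs would
have a connected union, and two of the centres would belong to the same
$\Lambda_n$, against the spacing in Lemma \ref{lem:action}. So a cluster $W$
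has diameter at most $2Nd$ and contains at most one point of each $\Lambda_n$.
Its boundary consists of circular arcs, has length at most $2\pi Nd$, and lies
at distance at least $d$ from $\Lambda$.

\begin{prop}\label{prop:count}
  Let $W$ be a cluster which meets $\mathcal{E}$, let $P$ be the spectral
  projector of $T$ for the eigenvalues in $W$, and let
  \[
    V={\rm span}\{\psi_{n,\nu}:\ 1\leq n\leq N,\ \nu\in\Lambda_n\cap W\}.
  \]
  Then $\dist(u,V)\lesssim d\|u\|$ for all $u$ in the range of $P$. The rank of
  $P$ is the number of points of $\Lambda$ in $W$, counted with multiplicity.
\end{prop}
\begin{proof}
  Fix $\lambda\in W$. Inserting Proposition \ref{prop:resolvent} in
  \[
    P=\frac1{2\pi i}\oint_{\partial W}(\zeta-T)^{-1}\dd\zeta,\qquad
    (T-\lambda)P
    =\frac1{2\pi i}\oint_{\partial W}(\zeta-\lambda)(\zeta-T)^{-1}\dd\zeta,
  \]
  we find $\|P\|\lesssim1$ and $\|(T-\lambda)P\|\lesssim d$. Now let
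  $\nu\in\Lambda_n$ with $|\nu-\lambda_0|\leq C_1\varepsilon$. Apply the
  identity
  \[
    (\zeta-T)^{-1}=\frac1{\zeta-\nu}+\frac{(\zeta-T)^{-1}(T-\nu)}{\zeta-\nu}
  \]
  to $\Pi_k\psi_{n,\nu}$ and integrate over $\partial W$. By Proposition
  \ref{prop:existence}, the second term contributes
  $\lesssim d\cdot d^{-2}e^{-c_0k}=d$. Thus
  \begin{equation}\label{eq:proj}
    \|P\Pi_k\psi_{n,\nu}-\mathbf{1}_W(\nu)\,\psi_{n,\nu}\|\lesssim d .
  \end{equation}

  Let $u=Pu$ have norm $1$. Then $\|(T-\lambda)u\|\lesssim d$, so Proposition
  \ref{prop:uniqueness} gives $\|u-\sum\alpha_n\psi_{n,\nu_n}\|\lesssim d$ with
  $|\alpha_n|\lesssim1$. Applying $P\Pi_k$ and using \eqref{eq:proj}, we get
  $\dist(u,V)\lesssim d$. In particular, the orthogonal projection onto $V$ is
  injective on the range of $P$.

  The generators of $V$ live on distinct annuli, so they form an orthogonal
  basis of $V$. By \eqref{eq:psi} and \eqref{eq:proj},
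  $\|P\Pi_k\psi-\psi\|\lesssim d\|\psi\|$ for all $\psi\in V$, so $P\Pi_k$ is
  injective on $V$. The two injections show that ${\rm rank}\,P=\dim V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thr:main}]
  Take $c=c_0/4$, and let $\mathcal{E}_{z,k}$ be the union of $\mathcal{E}$ and
  of the clusters which meet it. By Proposition \ref{prop:resolvent}, every
  eigenvalue in $\mathcal{E}_{z,k}$ lies in one of these clusters. By
  Proposition \ref{prop:count}, each of them contains equally many eigenvalues
  and points of $\Lambda$, and at most $N$. Matching them within each cluster
  proves item 1, for every small $\varepsilon$.

  Let $u$ be a normalised generalised eigenfunction with eigenvalue
  $\lambda\in\mathcal{E}$, and let $W$ be the cluster containing $\lambda$.
  Then $u=Pu$, so $\|(T-\lambda)u\|\lesssim d$. Proposition
  \ref{prop:elliptic}, with $K=M\setminus(U_1\cup\dots\cup U_N)$, proves
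  item 2.

  For item 3, we use $\dist(u,V)\leq e^{-ck}$. If $\Lambda_n\cap W$ is empty,
  then $\|u\|_{L^2(A_n)}\leq e^{-ck}$, and we take $\Phi_n=s$, $a_n=0$.
  Otherwise $\Lambda_n\cap W=\{\nu\}$ with $I_n(\nu)=2\pi j/k$. In this case
  $I_n(\lambda)=2\pi j/k+O(d)$, and
  $\|u-\alpha v_{n,\nu}\|_{L^2(A_n)}\leq e^{-ck}$ for some $\alpha\in\C$. If
  $\alpha=0$ we conclude as before. If not, let $[\xi_\ell]$ be the mean of
  $\xi_\ell$ over $[0,2\pi]$, at energy $\nu$, and put, for $0\leq x_1<2\pi$,
  \[
    \Phi_n=\alpha^{1/k}\exp\Big(\tfrac12\phi(0)-\frac{ijx}{k}
    +\int_0^x(\xi_0-[\xi_0])\Big)s,\qquad
    \gamma_\ell(x)=\int_0^x(\xi_{\ell+1}-[\xi_{\ell+1}]).
  \]
  Then $\Phi_n^{\otimes k}$ and the $\gamma_\ell$ are holomorphic on all of
  $A_n$, and $\gamma$ is an analytic symbol. The mean of $\xi$ is $-ij/k$ by
  \eqref{eq:action}, so
  \[
    \alpha v_{n,\nu}=\Phi_n^{\otimes k}\exp\sum_{\ell<m}k^{-\ell}\gamma_\ell .
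  \]
  The exponential factor is bounded below, whence
  $\|\Phi_n^{\otimes k}\|_{L^2(A_n)}\leq C$. By \eqref{eq:terms} and Lemma
  \ref{lem:exp}, this factor equals $a_n(\cdot;k^{-1})+O(2^{-m})$ for an
  analytic symbol $a_n$. This proves item 3.
\end{proof}

\section{An example on the sphere}\label{sec:sphere}

For the height function on $S^2$, the division can be carried out exactly. In
the stereographic coordinate $x$,
\[
  \phi=\log(1+xy),\qquad \rho=\frac{2}{(1+xy)^2},\qquad p=\frac{xy-1}{xy+1}.
\]
Equation \eqref{eq:division} for $F=\rho\,(p-\lambda)$ holds without remainder
if
\[
  b=\frac{2k}{k+2}\,x\rho,\qquad
  \xi=\frac{1}{kx}\Big(\frac{(k+2)(1+\lambda)}{2}-1\Big).
\]
The solution of $Dv=0$ is then a power of $x$. It is single-valued when the
exponent is an integer $j$, that is, when
\[
  \lambda=\frac{2j-k}{k+2},\qquad v=x^j=(x^{j/k})^k .
\]
For $0\leq j\leq k$, these are the exact eigenvalues and eigenfunctions of
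$T_k(p)$.

\end{document}
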